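\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs,tabularx}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{publishedinput}[theorem]{Input}
\numberwithin{equation}{section}

\title[A short proof at all shift scales]{A Short Proof of the Logarithmic Chowla Bound\\at All Shift Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N37, 11N35}
\keywords{Liouville function, Chowla conjecture, exceptional shifts, dilation}

\begin{document}

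\begin{abstract}
Write $\lambda$ for the Liouville function. Guo proved that the sums
$\sum_{n\le y}\lambda(n)\lambda(n+h)/n$ with $y\le x$ are
$O((\log x)^{1-c})$ for all shifts $h$ outside one set, whose density in
each initial segment is $O_A((\log x)^{-A})$ for every $A$. We give a short
proof, with $c=1/2500$. One Fourier estimate handles all shifts above
$\exp((\log x)^{0.3})$. One dilation inequality bounds each smaller shift
by its multiples in that range. Both are proved in full. The deepest
results quoted are the Vinogradov--Korobov estimates and Siegel's theorem;
in particular, Pilatte's decoupling inequality is not used.
\end{abstract}

\maketitle

\section{Introduction and main results}

Chowla's two-point problem asks for cancellation in
$\sum_{n\le x}\lambda(n)\lambda(n+h)$. Its logarithmic version concerns
\[
 C_h(y)=\sum_{n\le y}\frac{\lambda(n)\lambda(n+h)}n .
\]
For fixed $h$, Tao \cite{Tao} showed that $C_h(x)=o(\log x)$. For $h=1$,
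Helfgott and Radziwi\l\l{} \cite{HR} saved a power of $\log\log x$, and
Pilatte \cite{Pil} saved a power of $\log x$. Recent preprints
\cite{OAI1,Lic2,Hug} save a power of $\log x$ in the unweighted sum, again
for fixed shifts.

Less is known when $h$ grows with $x$. Tao and Ter\"av\"ainen \cite{TT}
allow shifts up to a small power of $\log x$. Matom\"aki, Radziwi\l\l{} and
Tao \cite{MRT} average over $h$, and Lichtman \cite{Lic1} refined their
method to obtain exceptional sets of density $O_A((\log x)^{-A})$ in
sufficiently long ranges of shifts. Guo
\cite[Theorem~1.1 and Corollary~1.2]{Guo} obtained a fixed saving at all
scales simultaneously. We reprove his theorem, with an explicit exponent.

\begin{theorem}[All shift scales]\label{thm:main}
For each sufficiently large $x$ there is a set $\cE_x\subseteq\N$ such that
\begin{equation}\label{eq:main}
 \sup_{h\in\N\setminus\cE_x}\ \sup_{1\le y\le x}|C_h(y)|
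 \ll(\log x)^{1-1/2500}
\end{equation}
and such that, for all $A>0$ and all $H\ge1$,
\begin{equation}\label{eq:sparse}
 |\cE_x\cap[1,H]|\ll_AH(\log x)^{-A}.
\end{equation}
\end{theorem}

The set depends on $x$ alone, and the constant in \eqref{eq:main} is
absolute. As in \cite{Guo}, the constants in \eqref{eq:sparse} are
ineffective. Guo's is the only earlier proof that we know of, and
Table~\ref{tab:comparison} compares the two.

\begin{table}[ht]
\centering\small
\caption{Structure and main inputs of the two proofs.}\label{tab:comparison}
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
 & Guo \cite{Guo} & this paper\\
\midrule
Shift ranges & three, with separate arguments & two, one deduced from the other\\
Short sums of $\lambda$ & the theorems of \cite{KMT} and \cite{MRSTT} & proved in Section~\ref{sec:fourier}\\
Decoupling & quoted from \cite{Pil,TT} & replaced by Sections~\ref{sec:padded}--\ref{sec:intervals}\\
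Moduli & up to a power of $x$; zero density and Landau--Page & powers of $\log x$ only\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{\emph{Long shifts.}}
We keep only those $n$ with a prime factor in each of two ranges. This
costs $O((\log x)^{0.95})$ for every $h$. What remains is smaller than any
power of $1/\log x$ on average over $h\le H$, once
$H\ge\exp((\log x)^{0.3})$. The method is that of \cite{MR,MRT}, and the
Fourier estimate is a variant of \cite[Theorem~2.2]{Lic1}. Since powers of
the logarithm are harmless, we can factor by plain inclusion--exclusion in
place of Ramar\'e's identity.

\paragraph{\emph{Short shifts from long shifts.}}
Tao's dilation argument \cite{Tao} bounds $C_h$ by a weighted sum of
correlations $C_{hu}$ with $u$ large. Every $hu$ is a long shift, and an
integer $n$ arises as $hu$ in at most $\tau(n)$ ways. The short shifts
therefore inherit the bound \eqref{eq:sparse} from the long ones. This
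removes the need to study $\lambda$ in progressions modulo $h$, which
takes up most of \cite{Guo}.

\paragraph{\emph{Padded weights.}}
Dilation requires a bound for a weighted divisibility graph. As in
\cite{HR,Pil}, we take a high power of its matrix. We weight the integers
so that a typical vertex has many more available steps than there are
primes met along a path. A step then rarely meets an old prime, and once
such steps are removed the estimate factors over the primes. Padding the
steps with auxiliary primes and isolating the returning primes are ideas
from the work of OpenAI \cite{OAI1,OAI2} and its developments
\cite{LWW,Lic2,Hug}. We were guided by the outline in
\cite[Section~2]{Lic2}, and Hughes \cite{Hug} already uses a tensor product
argument for the moments of a related determinant graph. No result of those
papers is assumed here.

Section~\ref{sec:inputs} lists the quoted results, and
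Section~\ref{sec:fourier} treats long shifts.
Sections~\ref{sec:padded} and~\ref{sec:intervals} prove the graph estimate.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}, and
Section~\ref{sec:consequences} describes its reach. The appendix collects
the exponents.

\section{Notation and published inputs}\label{sec:inputs}

Put $e(t)=\exp(2\pi it)$. For real $t$, let $\|t\|$ be the distance to
$\Z$. The functions $\omega$ and $\tau$ count distinct prime factors and
divisors. Throughout,
\[
 L=\log x,\qquad H_0=\exp(L^{0.3}),\qquad
 C^*(h)=\sup_{1\le y\le x}|C_h(y)|.
\]
We use Mertens' estimates and $\sum_{n\le y}\tau(n)^2\ll y(\log 2y)^3$
without comment. We also use Rankin's bound: if $P$ is a product of
distinct primes not exceeding $Q\ge3$, then for $z>0$ and $Y\ge1$,
\begin{equation}\label{eq:rankin}
 \sum_{d\mid P,\ d\ge Y}\frac{z^{\omega(d)}}d
 \le Y^{-1/\log Q}\prod_{p\le Q}\Bigl(1+\frac{3z}p\Bigr)
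 \ll_z(\log Q)^{3z}\exp\Bigl(-\frac{\log Y}{\log Q}\Bigr).
\end{equation}

\begin{publishedinput}[Twisted Liouville sums]\label{in:liouville}
Fix $A>0$. For $y\ge2$, $|t|\le y^2$, $q\le(\log y)^A$ and any residue $r$,
\[
 \sum_{n\le y,\ n\equiv r\ (q)}\lambda(n)n^{-it}\ll_Ay(\log y)^{-A}.
\]
\end{publishedinput}

This is the classical consequence of the Vinogradov--Korobov zero-free
region and Siegel's theorem: one divides out $(r,q)$, expands in
characters, and applies Perron's formula to $L(2s,\chi^2)/L(s,\chi)$. See
\cite[Lemma~2.3]{Sou} for $q=1$. For $\mu$ in progressions it is
\cite[Lemma~2.7]{MRT2}, with the Siegel--Walfisz theorem for small $t$, and
the identity $\lambda(n)=\sum_{d^2\mid n}\mu(n/d^2)$ passes from $\mu$ to
$\lambda$.

\begin{publishedinput}[Zeta sums]\label{in:zeta}
If $Y\ge2$ is an integer and $T\ge\max(Y,|t|)$, then
\[
 \sum_{Y<n\le2Y}n^{-1-it}
 \ll\frac1{1+|t|}+\exp\Bigl(-\frac{(\log Y)^3}{134(\log T)^2}\Bigr).
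\]
\end{publishedinput}

Up to partial summation, this is the Kusmin--Landau inequality for
$|t|\le Y$ and Vinogradov's bound \cite[Theorem~2]{For} for $|t|\ge Y$.

\begin{publishedinput}[Mean values]\label{in:mean}
For every interval $I\subset\R$ and all complex $a_n$,
\[
 \int_I\Bigl|\sum_{n\le Y}a_nn^{-it}\Bigr|^2\dd t
 \ll(|I|+Y)\sum_{n\le Y}|a_n|^2.
\]
\end{publishedinput}

This is \cite[Theorem~9.1]{IK}.

\section{The typical-set Fourier estimate and long shifts}\label{sec:fourier}

Let $N$ be a large integer, $\ell=\log N$ and
$K=\lfloor\exp(\ell^{0.3})\rfloor$. Put
\[
 \Pi_1=\prod_{\ell^{0.2}<\log p\le\ell^{0.25}}p,\qquad
 \Pi_2=\prod_{\ell^{0.94}<\log p\le\ell^{0.99}}p.
\]
Let $f_N(n)=\lambda(n)$ if $(n,\Pi_1)>1$ and $(n,\Pi_2)>1$, and let
$f_N(n)=0$ otherwise. Since
$\1_{(n,\Pi_i)>1}=-\sum_{1<d\mid(n,\Pi_i)}\lambda(d)$, we have
\begin{equation}\label{eq:factor}
 f_N(n)=\sum_{\substack{abm=n\\1<a\mid\Pi_1,\ 1<b\mid\Pi_2}}\lambda(m).
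\end{equation}
There are $\sum_{d\mid\Pi_i}\mu(d)\lfloor2N/d\rfloor$ integers $n\le2N$
coprime to $\Pi_i$. Removing the integer parts costs at most
$\sqrt N+2N\sum_{d\mid\Pi_i,\,d>\sqrt N}1/d$. So \eqref{eq:rankin} gives
\begin{equation}\label{eq:atypical}
 \#\{n\le2N:f_N(n)\ne\lambda(n)\}\ll N\ell^{-0.05}.
\end{equation}

\begin{proposition}[Fourier estimate]\label{prop:fourier}
Let $F_u(\alpha)=\sum_{u<n\le u+K}f_N(n)e(\alpha n)$. For every $A>0$,
uniformly in $\alpha\in\R$,
\[
 \sum_{N<u\le2N}|F_u(\alpha)|\ll_ANK\ell^{-A}.
\]
\end{proposition}

\subsection{Reduction to trilinear sums}

Write $|F_u(\alpha)|=\theta_uF_u(\alpha)$ with $|\theta_u|=1$, and put
$\theta_u=0$ outside $(N,2N]$. The sum to be bounded is
\[
 K\sum_nf_N(n)\phi(n)e(\alpha n),\qquad
 \phi(n)=\frac1K\sum_{n-K\le u<n}\theta_u .
\]
Extend $\phi$ to $\R$ by linear interpolation. It is supported in
$(N,3N)$, with $|\phi|\le1$ and $|\phi'|\le2/K$.

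Insert \eqref{eq:factor}, and split into ranges $U<a\le2U$ and $Y<b\le2Y$,
where $U$ and $Y$ are powers of two. Each pair $(a,b)$ has at most
$3N/(ab)$ values of $m$. By \eqref{eq:rankin}, we may therefore discard the
ranges with $U>K^{1/4}$ or $Y>N^{1/4}$. This leaves $O(\ell^2)$ sums
\[
 S=\sum_{a,b}\ \sum_{M<m\le12M}\lambda(m)\phi(abm)e(\alpha abm),
 \qquad M=\frac N{4UY}\ge\sqrt N,
\]
in which $\log U\gg\ell^{0.2}$ and $\log Y\gg\ell^{0.94}$. Put
$W=\ell^{2A+8}$. It suffices to show that $S\ll_AN\ell^2W^{-1/2}$. In doing
so we let constants depend on $A$.

\subsection{Minor arcs}

Suppose that $\|q\alpha\|>2K^{-1/2}$ for all $1\le q\le W$.
Cauchy--Schwarz in $k=bm\le3N/U$ gives
\[
 |S|^2\ll\frac{N\ell^3}U\sum_{a,a'}
 \Bigl|\sum_k\phi(ak)\overline{\phi(a'k)}\,e(\alpha(a-a')k)\Bigr|.
\]
The inner sum is always $O(N/U)$. Its weight has total variation $O(N/K)$,
so by partial summation it is $O(NK^{-1/2})$ unless
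$\|\alpha(a-a')\|\le K^{-1/2}$. For fixed $a$, the $a'$ satisfying this last
condition are more than $W$ apart, so there are $O(U/W)$ of them. Hence
\[
 |S|^2\ll N^2\ell^3(W^{-1}+UK^{-1/2})\ll N^2\ell^3W^{-1}.
\]

\subsection{Major arcs}

Otherwise $\alpha=r/q+\beta$ with $q\le W$ and $|\beta|\le2K^{-1/2}$.
Restrict each of $a,b,m$ to a class modulo $q$, so that $e(rabm/q)$ is
constant. It suffices to bound each of the resulting $q^3$ sums $S'$ by
$O(N\ell^2W^{-4})$. With the variables so restricted, put
\[
 P_1(t)=\sum_aa^{-1-it},\qquad P_2(t)=\sum_bb^{-1-it},\qquad
 P_3(t)=\sum_m\lambda(m)m^{-1-it}.
\]
Note that $\sum_a1/a\le1$ and $\sum_b1/b\le1$.

Let $T=NK^{-1/2}$ and $G(v)=e^v\phi(Ne^v)e(\beta Ne^v)$. Then $G$ is
supported in $[0,\log3]$, with $G\ll1$ and $G'\ll T$. By Plancherel,
$\widehat G(t)=\int G(v)e^{itv}\dd v$ satisfies
$\int|\widehat G(t)|^2(1+t^2/T^2)\dd t\ll1$. Fourier inversion gives
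\[
 \phi(n)e(\beta n)=\frac N{2\pi}\int_\R\widehat G(t)N^{it}n^{-1-it}\dd t.
\]
Summing over $n=abm$ and applying Cauchy--Schwarz, we get
\begin{equation}\label{eq:mellin}
 |S'|^2\ll N^2\int_\R\frac{|P_1P_2P_3(t)|^2}{1+t^2/T^2}\dd t.
\end{equation}

Let $\cT=\{t\in[-N,N]:|P_1(t)|>W^{-4}\}$. The polynomial $P_2P_3$ is
supported on integers $k\asymp N/U$, its coefficients are at most
$\tau(k)/k$, and $T\le N/U$. By Input~\ref{in:mean}, the integral of
$|P_2P_3|^2$ over any interval of length $T$ is $O(\ell^3)$. Thus the
points $t\notin\cT$ contribute $O(\ell^3(W^{-8}+T/N))=O(\ell^3W^{-8})$ to
the integral in \eqref{eq:mellin}. On $\cT$ we have $P_3\ll W^{-4}$, by
Input~\ref{in:liouville} and partial summation. It remains to prove
\begin{equation}\label{eq:halasz}
 I:=\int_\cT|P_2(t)|^2\dd t\ll\ell.
\end{equation}

We first bound the measure of $\cT$. Put
$k=\lceil\ell/\log U\rceil\ll\ell^{0.8}$ and write
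$P_1^k=\sum_n\nu(n)n^{-1-it}$. Here $N\le U^k<n\le(2U)^k\le N^4$ and
$\sum\nu(n)/n\le1$. Each $n$ that occurs has at most $4\ell^{0.8}$ prime
factors with multiplicity, so $\nu(n)\le k^{4\ell^{0.8}}$. By
Input~\ref{in:mean},
\[
 |\cT|\le W^{8k}\int_{-N}^N|P_1|^{2k}\dd t
 \ll(2W^8)^kk^{4\ell^{0.8}}\ll\exp(\ell^{0.81}).
\]
Now use the duality argument of Hal\'asz and Montgomery. We have
$I=\sum_bb^{-1}\int_\cT\overline{P_2(t)}\,b^{-it}\dd t$. Apply
Cauchy--Schwarz and extend the sum to all integers in $(Y,2Y]$. This gives
\[
 I^2\le\int_\cT\!\int_\cT|P_2(t)P_2(t')|
 \Bigl|\sum_{Y<n\le2Y}n^{-1-i(t-t')}\Bigr|\dd t\dd t'.
\]
Since $2|P_2(t)P_2(t')|\le|P_2(t)|^2+|P_2(t')|^2$, Input~\ref{in:zeta}
yields $I^2\ll I(\ell+|\cT|\exp(-c_0\ell^{0.82}))$ with an absolute
$c_0>0$. This proves \eqref{eq:halasz} and
Proposition~\ref{prop:fourier}.\qed

\subsection{Transfer to long shifts}

\begin{proposition}[Long shifts]\label{prop:long}
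There is a function $r:\N\to[0,\infty)$, depending only on $x$, such that
$r(h)\ll L$ and $C^*(h)\le r(h)+O(L^{0.95})$ for all $h$, and
\[
 \sum_{h\le H}r(h)\ll_AHL^{-A}\qquad(H\ge H_0,\ A>0).
\]
\end{proposition}

\begin{proof}
Let $N$ run over the powers of two in $[\exp(\sqrt L),x]$, and put
\[
 r(h)=\sum_N|r_N(h)|,\qquad
 r_N(h)=\sum_{N<n\le2N}\frac{f_N(n)\lambda(n+h)}n .
\]
Clearly $r(h)\ll L$. Apart from a set of harmonic mass $O(\sqrt L)$, each
$[1,y]$ with $y\le x$ is a union of blocks $(N,2N]$. So \eqref{eq:atypical}
gives the bound on $C^*(h)$.

Fix $N$, and note that $K\le H$. Averaging over translations gives
\[
 r_N(h)=\sum_{N<u\le2N}\frac1{Ku}\sum_{u<n\le u+K}f_N(n)\lambda(n+h)+O(K/N).
\]
Let $E(\alpha)=\sum_{h\le H}\operatorname{sgn}(r_N(h))e(\alpha h)$ and
$G_u(\alpha)=\sum_{u<k\le u+2H}\lambda(k)e(-\alpha k)$. By orthogonality,
\[
 \sum_{h\le H}|r_N(h)|
 \le\frac1{KN}\int_0^1|E|\sum_{N<u\le2N}|F_uG_u|\dd\alpha+O(HK/N).
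\]
Proposition~\ref{prop:fourier} and $|F_u|\le K$ give
$\sum_u|F_u|^2\ll_ANK^2\ell^{-2A}$ for every $\alpha$. Also
$\int|E|^2\le H$ and $\int\sum_u|G_u|^2\le2NH$. By Cauchy--Schwarz in $u$
and then in $\alpha$, the right side is $O_A(H\ell^{-A})$. Since
$\ell\ge\sqrt L$ and $A$ is arbitrary, we may sum over $N$.
\end{proof}

\section{Padded weights and the low-degree estimate}\label{sec:padded}

Let $\cP$ be the set of primes with $L^{0.3}<\log p\le L^{0.31}$, and let
$\Pi$ be their product. Put
\[
 V=\sum_{p\in\cP}\frac1p=\frac{\log L}{100}+o(1),\qquad
 J=e^{1000},\qquad\eta=\frac1{25},\qquad
 \kappa=e^{-\eta V}\asymp L^{-1/2500}.
\]
For $m\mid\Pi$ define
\[
 w_m(n)=\prod_{p\mid m}\Bigl(J\1_{p\mid n}-\frac\eta p\Bigr),\qquad
 \rho(n)=\prod_{p\in\cP}(1+J\1_{p\mid n}),\qquad
 Z=\prod_{p\in\cP}\Bigl(1+\frac Jp\Bigr).
\]
Both weights depend only on $c(n):=(n,\Pi)$, and $w_m$ has period $m$.
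Expanding the products shows that
\begin{equation}\label{eq:trivial}
 \sum_{m\mid\Pi}|w_m(n)|\le e^{\eta V}\rho(n),\qquad
 \sum_{n\le N}\rho(n)\le ZN .
\end{equation}
In this section and the next we fix $h\le H_0$, so that $(h,\Pi)=1$, and
prove the following.

\begin{proposition}[Padded inequality]\label{prop:padded}
For every integer $N\ge\exp(L^{0.97})$ and every $g:\N\to[-1,1]$,
\[
 \sum_{n\le N}\sum_{m\mid\Pi}w_m(n)g(n)g(n+hm)\ll\kappa ZN,
\]
with an absolute implied constant.
\end{proposition}

The proof uses three more parameters:
\[
 X=\exp(L^{0.32}),\qquad R=\lceil\log X\rceil,\qquad D=\lceil L^{0.65}\rceil.
\]

\subsection{Good divisors}

Call $c\mid\Pi$ \emph{good} if
\begin{enumerate}
\item[(i)] $c\le X$;
\item[(ii)] $\omega(c)\ge(J+1)V/2$;
\item[(iii)] no three distinct divisors of $c$ are congruent modulo a prime
$p\mid\Pi/c$.
\end{enumerate}
An integer $n$ is good if $c(n)$ is good, and bad otherwise.

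\begin{lemma}[Bad integers]\label{lem:bad}
For all $N\ge1$, we have $\sum_{n\le N,\ n\ \mathrm{bad}}\rho(n)\ll ZN/L$.
\end{lemma}

\begin{proof}
It suffices to show that $\sum_{c\ \mathrm{bad}}(J+1)^{\omega(c)}/c\ll Z/L$.
Failure of (i) is covered by \eqref{eq:rankin}. As $Z\asymp e^{JV}$,
failure of (ii) contributes at most
\[
 2^{(J+1)V/2}\prod_{p\in\cP}\Bigl(1+\frac{J+1}{2p}\Bigr)
 \le e^{0.9JV}\ll Z/L.
\]
Suppose that $d_1,d_2,d_3$ and $p$ violate (iii). Some prime $q$ divides
exactly one or exactly two of the $d_i$. Replacing each $d_i$ by $c/d_i$ if
necessary and relabelling, we may assume that $q$ divides only $d_3$. Fix
$c'=c/q$. There are at most $8^{\omega(c')}$ choices for its divisors
$d_1,d_2,d_3/q$. Then $p$ divides $d_1-d_2\ne0$, which leaves at most
$\log c'\le2^{\omega(c')}L$ choices for $p$. Finally $q\in\cP$ lies in one
class modulo $p$, so the sum of $1/q$ is $O(L/H_0)$. The total is
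\[
 \ll\frac{L^2}{H_0}\sum_{c'\mid\Pi}\frac{(16(J+1))^{\omega(c')}}{c'}
 \le\frac{L^{O(1)}}{H_0}\ll\frac1L.\qedhere
\]
\end{proof}

\subsection{Local projections}

For functions on $\Z/\Pi\Z$ or $\Z/p\Z$, let $\E$ be the uniform average
and $\|F\|^2=\E|F|^2$. Put $\|F\|_\rho^2=\E\rho|F|^2$. By the Chinese
remainder theorem, $L^2(\Z/\Pi\Z)=\bigotimes_{p\in\cP}L^2(\Z/p\Z)$. We let
an operator on one factor act on the whole product.

Every $f$ on $\Z/p\Z$ can be written uniquely as
\[
 f=f_0+\delta_f\1_{p\mid n}+\Delta_pf,
\]
where $f_0,\delta_f$ are constants and $\Delta_pf$ has mean zero and
vanishes at $0$. The map $\Delta_p$ is an orthogonal projection, and
\begin{equation}\label{eq:pythagoras}
 \|f\|^2=|\E f|^2+(p^{-1}-p^{-2})|\delta_f|^2+\|\Delta_pf\|^2.
\end{equation}
The product of $\Delta_p$ with multiplication by $\1_{p\mid n}$ is zero in
either order. So $L^2(\Z/\Pi\Z)$ is an orthogonal sum of joint eigenspaces
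$\mathcal H_{c,s}$, indexed by coprime $c,s\mid\Pi$, on which
$\1_{p\mid n}$ acts as $\1_{p\mid c}$ and $\Delta_p$ acts as
$\1_{p\mid s}$. Call $F$ \emph{admissible} if it has components only where
$c$ is good and $\omega(s)\le D$.

For $r\not\equiv0\pmod p$, let $Q_{p,r}$ be the orthogonal projection of
$L^2(\Z/p\Z)$ onto the line spanned by $\Delta_p\1_{n\equiv r}$. This vector
has squared norm $(p-2)/(p(p-1))\ge1/(2p)$, and the inner product of $f$
with it is $(\Delta_pf)(r)/p$. Consequently
\begin{equation}\label{eq:Q}
 \sum_{r\ne0}Q_{p,r}\le2\Delta_p,\qquad
 \bigl(\Delta_p(1-Q_{p,r})f\bigr)(r)=0 .
\end{equation}
Each $Q_{p,r}$ preserves every $\mathcal H_{c,s}$ and vanishes there unless
$p\mid s$.

\subsection{The estimate on a complete period}

\begin{lemma}[Low-degree estimate]\label{lem:low}
If $F$ and $G$ are admissible, then
\[
 \sum_{m\mid\Pi}\bigl|\E\,w_m(n)F(n)G(n+hm)\bigr|
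 \ll\kappa\|F\|_\rho\|G\|_\rho .
\]
\end{lemma}

\begin{proof}
We remove from each function the part that detects a prime dividing the
other end of the step. Put
\[
 F_m=\prod_{p\mid\Pi/m}(1-Q_{p,-hm})F,\qquad
 G_m=\prod_{p\mid\Pi/m}(1-Q_{p,hm})G .
\]

\emph{Step 1: the removed part is small.} We claim that
\begin{equation}\label{eq:removed}
 \sum_m\E\,|w_m||F-F_m|^2\ll e^{\eta V-V/6}\|F\|_\rho^2.
\end{equation}
All operators involved preserve the value of $c(n)$. So we may assume that
$F$ is supported on $c(n)=c$ for one good $c$. Write $m=du$ with $d=(m,c)$.
Then
\[
 |w_m(c)|\le J^{\omega(d)}\frac{\eta^{\omega(u)}}u,\qquad
 \sum_{u\mid\Pi}\frac{\eta^{\omega(u)}}u\le e^{\eta V}.
\]
For the terms with $\omega(c/d)\le V/10$, use $\|F-F_m\|\le\|F\|$. They are
acceptable because, by (ii),
\[
 \sum_{\substack{d\mid c\\\omega(c/d)\le V/10}}J^{\omega(d)}
 \le2^{V/10}(J+\tfrac12)^{\omega(c)}
 \le2^{V/10}e^{-V/4}\rho(c)\le e^{-V/6}\rho(c).
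\]
For the other terms, $J^{\omega(d)}\le J^{-V/10}\rho(c)\ll\rho(c)/L$. Here
we use
\[
 \|F-F_m\|^2\le\sum_{p\in\cP,\ p\nmid cm}\|Q_{p,-hm}F\|^2,
\]
which holds because the projections commute. Given $u$, $p\nmid c$ and
$r\ne0$, condition (iii) allows at most two $d\mid c$ with
$-hdu\equiv r\pmod p$. By \eqref{eq:Q} and admissibility,
\[
 \sum_p\sum_{r\ne0}\|Q_{p,r}F\|^2\le2\sum_p\|\Delta_pF\|^2\le2D\|F\|^2.
\]
These terms therefore contribute $O(e^{\eta V}DL^{-1}\|F\|_\rho^2)$. Since
$D/L\le e^{-V/6}$, this proves \eqref{eq:removed}. The same argument applies
to $G$.

We also have $\E|w_m||F_m|^2\le\E|w_m||F|^2$, and $w_m(n)=w_m(n+hm)$. By
Cauchy--Schwarz, \eqref{eq:trivial} and \eqref{eq:removed}, replacing $F,G$
by $F_m,G_m$ in the lemma costs
$O(e^{\eta V-V/12}\|F\|_\rho\|G\|_\rho)$. This is acceptable since
$2\eta<1/12$.

\emph{Step 2: the rest factors over the primes.} As a bilinear form in
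$(F,G)$, the quantity $\E\,w_m(n)F_m(n)G_m(n+hm)$ is a tensor product of
local forms $B_p(f,g)$. We dominate these by the Hermitian forms
\begin{align*}
 N_p^0(f)&=\|f\|^2-\frac{|\delta_f|^2}{2p},\\
 N_p^1(f)&=\E\Bigl(J\1_{p\mid n}-\frac\eta p\Bigr)|f|^2
          +\frac{|\delta_f|^2}{2p}+\frac{2\eta}p\|\Delta_pf\|^2.
\end{align*}

Suppose that $p\nmid m$, and put $r=hm$. If
$(\Delta_pf)(-r)=(\Delta_pg)(r)=0$, direct expansion gives
\[
 \E f(n)g(n+r)=\E f\,\E g-\frac{\delta_f\delta_g}{p^2}
 +\E\,\Delta_pf(n)\,\Delta_pg(n+r).
\]
By Cauchy--Schwarz and \eqref{eq:pythagoras}, its squared modulus is at most
$N_p^0(f)N_p^0(g)$. By \eqref{eq:Q}, the projections $1-Q_{p,\mp r}$ enforce
the two vanishing conditions. They leave $\delta_f,\delta_g$ unchanged, so
they do not increase $N_p^0$. Thus $|B_p(f,g)|^2\le N_p^0(f)N_p^0(g)$ for
all $f,g$.

Suppose that $p\mid m$. Then $B_p(f,g)=\E(J\1_{p\mid n}-\eta/p)fg$, and
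clearly $B_p(f,\bar f)\le N_p^1(f)$. The function $f-\Delta_pf$ takes only
the values $f(0)$ and $f(0)-\delta_f$, so its squared norm is at most
$2|f(0)|^2+2|\delta_f|^2$. As $\eta\le1/8$,
\[
 p\bigl(N_p^1(f)+B_p(f,\bar f)\bigr)
 =2J|f(0)|^2+\tfrac12|\delta_f|^2-2\eta\|f-\Delta_pf\|^2\ge0 .
\]
Hence $-N_p^1\le B_p\le N_p^1$ as real symmetric matrices. It follows that
$N_p^1\ge0$ and $|B_p(f,g)|^2\le N_p^1(f)N_p^1(g)$.

Operator norms multiply under tensor products. With
$N_m=\bigotimes_{p\mid m}N_p^1\otimes\bigotimes_{p\nmid m}N_p^0$, we obtain
\[
 \sum_m\bigl|\E\,w_m(n)F_m(n)G_m(n+hm)\bigr|
 \le\Bigl(\sum_mN_m(F)\Bigr)^{1/2}\Bigl(\sum_mN_m(G)\Bigr)^{1/2}.
\]
Now $\sum_mN_m=\bigotimes_p(N_p^0+N_p^1)$, and the terms in $\delta_f$
cancel in $N_p^0+N_p^1$. The resulting operator acts on $\mathcal H_{c,s}$
as the scalar
\[
 \prod_{p\mid c}\Bigl(1+J-\frac\eta p\Bigr)
 \prod_{p\mid s}\Bigl(1+\frac\eta p\Bigr)
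 \prod_{p\mid\Pi/cs}\Bigl(1-\frac\eta p\Bigr)
 \le\kappa\rho(c)\exp\Bigl(\frac{2\eta\,\omega(cs)}{H_0}\Bigr).
\]
For admissible functions $\omega(cs)\le L$. Therefore
$\sum_mN_m(F)\ll\kappa\|F\|_\rho^2$, and likewise for $G$.
\end{proof}

\section{High moments and transfer to intervals}\label{sec:intervals}

A function on $\Z/\Pi\Z$ has \emph{degree at most $D$} if it is a sum of
functions, each depending on $n$ modulo at most $D$ of the primes. Since
$\Delta_p$ annihilates functions independent of $n\bmod p$, such a function
has components only in spaces $\mathcal H_{c,s}$ with $\omega(s)\le D$.

\subsection{Truncated inclusion--exclusion}

The next lemma is a form of Brun's pure sieve.

\begin{lemma}[Truncation]\label{lem:truncation}
Let $k_1,\dots,k_t$ be integers with $t\le3R$, and let $\Phi(n)$ be a
function of $(c(n+k_1),\dots,c(n+k_t))$ with $|\Phi|\le1$. Then
$\|\Phi-\Phi'\|\le e^{-D}$ for some $\Phi'$ of degree at most $D$. Moreover,
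for integers $N\ge\exp(L^{0.97})$,
\[
 \frac1N\sum_{n\le N}\Phi(n)=\E\Phi+O(e^{-D}).
\]
\end{lemma}

\begin{proof}
Let $S(n)$ be the set of $p\in\cP$ dividing some $n+k_i$. For
$I\subseteq S(n)$, choose $n'$ with $S(n')=I$ and $n'\equiv n$ modulo each
prime of $I$. This is possible because $t<H_0$, and the value
$\Phi(n;I)=\Phi(n')$ does not depend on the choice. Put
\[
 \Phi_I(n)=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}\Phi(n;I')
 \quad\text{if }I\subseteq S(n),
\]
and $\Phi_I(n)=0$ otherwise. Then $\Phi=\sum_I\Phi_I$ and
$|\Phi_I|\le2^{|I|}$, and $\Phi_I$ depends only on $n$ modulo the primes of
$I$.

Take $\Phi'=\sum_{|I|<D}\Phi_I$. It equals $\Phi$ when $|S(n)|<D$. Otherwise
each contributing $I$ is a proper subset of a $D$-element subset of $S(n)$,
so $|\Phi'(n)|\le(3^D-2^D)\binom{|S(n)|}D$. In both cases
\[
 |\Phi(n)-\Phi'(n)|\le\Psi(n):=3^D\binom{|S(n)|}D\le3^{-D}10^{|S(n)|}.
\]
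By independence, $\E\,100^{|S(n)|}\le e^{99tV}$. Since $tV=o(D)$, we get
$\|\Psi\|\le e^{-D}$, which proves the first claim.

Put $P=\exp(L^{0.31})$. Each of $\Phi'$ and $\Psi$ is a sum of at most $P^D$
functions bounded by $3^D$ and of period at most $P^D$. So their averages
over $[1,N]$ differ from their full averages by $O((3P^2)^D/N)=O(e^{-D})$.
The second claim follows from $|\Phi-\Phi'|\le\Psi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:padded}}

Put $\gamma(n)=\1_{n\ \mathrm{good}}\,\rho(n)^{-1/2}$. Define a real
symmetric matrix on $\Z$ by
\[
 T(n,n')=\gamma(n)\gamma(n')w_m(n)
 \quad\text{if }|n-n'|=hm\le X,\ m\mid\Pi,
\]
and $T(n,n')=0$ otherwise. Its entries have modulus at most $1$, because
$w_m(n)=w_m(n')$ and $|w_m|\le\rho$. Let $v(n)=g(n)\rho(n)^{1/2}$ for good
$n\in[1,N]$, and $v(n)=0$ otherwise. Then $\|v\|_{\ell^2}^2\le ZN$, and
$v(n)^2\le X$ by (i).

The sum in the proposition equals $\frac12\langle v,Tv\rangle$ apart from
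three kinds of terms.
\begin{itemize}
\item Terms with $hm>X$ contribute at most
$N\sum_{m\mid\Pi,\,m>X/h}(J+1)^{\omega(m)}/m$, which is $O(N/L)$ by
\eqref{eq:rankin}.
\item Terms with $hm\le X$ and $n+hm>N$ contribute at most $X^3$, since
$|w_m|\le m$.
\item The remaining terms with $n$ or $n+hm$ bad contribute
$O(e^{\eta V}ZN/L)$, by \eqref{eq:trivial} and Lemma~\ref{lem:bad}.
\end{itemize}
All three are $O(\kappa ZN)$. By the spectral theorem and Jensen's
inequality,
$|\langle v,Tv\rangle|^{2R}\le\|v\|_{\ell^2}^{4R-2}\|T^Rv\|_{\ell^2}^2$.
Each row of $T^R$ has at most $3RX$ nonzero entries, so Cauchy--Schwarz
gives
\begin{equation}\label{eq:moment}
 |\langle v,Tv\rangle|^{2R}
 \le(ZN)^{2R-1}\cdot3RX^2\sum_{n\le N}\sum_k|T^R(n,n+k)|^2.
\end{equation}

For $\theta\in[0,1]$ define an operator on $L^2(\Z/\Pi\Z)$ by
\[
 (T_\theta F)(n)=\sum_kT(n,n+k)e(k\theta)F(n+k).
\]
Its norm is at most $2X$. If $F$ and $G$ have degree at most $D$, then
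$\gamma F$ and $\gamma\bar G$ are admissible, with
$\|\gamma F\|_\rho\le\|F\|$ and $\|\gamma\bar G\|_\rho\le\|G\|$. Applying
Lemma~\ref{lem:low} separately to the positive and negative $k$ gives
\begin{equation}\label{eq:compression}
 |\langle T_\theta F,G\rangle|\ll\kappa\|F\|\|G\|.
\end{equation}

Let $F_j=T_\theta^j1$, so that $F_j(n)=\sum_kT^j(n,n+k)e(k\theta)$. Expand
the matrix power over paths. Each $F_j$ with $j\le R$, and also $|F_R|^2$,
becomes a sum of at most $(2X)^{2R}\le e^{D/2}$ functions of the kind in
Lemma~\ref{lem:truncation}. Hence there are $F_j'$ of degree at most $D$
with $\|F_j-F_j'\|\le e^{-D/2}$. By \eqref{eq:compression}, for $j<R$,
\begin{align*}
 \|F_{j+1}'\|^2
 &=\langle T_\theta F_j',F_{j+1}'\rangle
   +\langle F_{j+1}'-T_\theta F_j',F_{j+1}'\rangle\\
 &\ll\bigl(\kappa\|F_j'\|+Xe^{-D/2}\bigr)\|F_{j+1}'\|.
\end{align*}
Thus $\|F_{j+1}\|\ll\kappa\|F_j\|+Xe^{-D/2}$. Since
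$Xe^{-D/2}\le\kappa^{2R}$, induction gives $\|F_R\|\le(C\kappa)^R$ with an
absolute $C\ge1$. The second part of Lemma~\ref{lem:truncation} now yields
\[
 \frac1N\sum_{n\le N}|F_R(n)|^2=\|F_R\|^2+O(e^{-D/2})\ll(C\kappa)^{2R}.
\]
Integrate over $\theta$. By Parseval, the double sum in \eqref{eq:moment} is
$O(N(C\kappa)^{2R})$. As $Z\ge1$ and $(3RX^2)^{1/(2R)}\ll1$, we conclude
that $\langle v,Tv\rangle\ll\kappa ZN$.\qed

\section{Logarithmic dilation and proof of the main theorem}\label{sec:proof}

\begin{lemma}[Dilation]\label{lem:dilation}
For $h\le H_0$,
\[
 C^*(h)\le\sum_{1<u\mid\Pi}\frac{\eta^{\omega(u)}}uC^*(hu)+O(\kappa L).
\]
\end{lemma}

\begin{proof}
Let $1\le y\le x$. We have
$w_m(n)=\sum_{du=m}J^{\omega(d)}\1_{d\mid n}(-\eta)^{\omega(u)}/u$ and
$\lambda(dn)\lambda(dn+hdu)=\lambda(n)\lambda(n+hu)$. Therefore
\[
 \sum_{n\le y}\frac1n\sum_{m\mid\Pi}w_m(n)\lambda(n)\lambda(n+hm)
 =\sum_{du\mid\Pi}\frac{J^{\omega(d)}(-\eta)^{\omega(u)}}{du}\,C_{hu}(y/d).
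\]
Apply partial summation on the left, using \eqref{eq:trivial} up to
$\exp(L^{0.97})$ and Proposition~\ref{prop:padded} beyond. This bounds the
left side by $O(Ze^{\eta V}L^{0.97}+\kappa ZL)=O(\kappa ZL)$.

On the right, $C_h(y/d)=C_h(y)+O(\log2d)$ and
\[
 \sum_{d\mid\Pi}\frac{J^{\omega(d)}\log d}d
 =Z\sum_{p\in\cP}\frac{J\log p}{p+J}\ll ZL^{0.31}.
\]
So the terms with $u=1$ give $ZC_h(y)+O(ZL^{0.31})$. The terms with a given
$u>1$ have total modulus at most $Z\eta^{\omega(u)}C^*(hu)/u$. Divide by $Z$
and take the supremum over $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $r$ as in Proposition~\ref{prop:long}, define
\[
 \tilde r(h)=
 \begin{cases}
 r(h),&h>H_0,\\
 \sum_{H_0<u\le x/h}r(hu)/u,&h\le H_0,
 \end{cases}
 \qquad
 \cE_x=\{h\in\N:\tilde r(h)>1\}.
\]
We claim that $C^*(h)\le\tilde r(h)+O(\kappa L)$ for all $h$. For $h>H_0$
this follows from Proposition~\ref{prop:long}. For $h\le H_0$ use
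Lemma~\ref{lem:dilation}, in which every $u$ exceeds $H_0$. The terms with
$u>x/h$ contribute $O(1)$, by \eqref{eq:rankin} and $C^*\ll L$. By
Proposition~\ref{prop:long}, the others contribute at most
$\tilde r(h)+O(e^{\eta V}L^{0.95})$. This proves the claim, and with it
\eqref{eq:main}.

Dyadic summation in Proposition~\ref{prop:long} gives
$\sum_{H_0<n\le x}r(n)/n\ll_AL^{-2A-5}$. Group the pairs $(h,u)$ by their
product $n$, and use Cauchy--Schwarz and $r\ll L$:
\begin{align*}
 \sum_{h\le H_0}\frac{\tilde r(h)}h
 &\le\sum_{H_0<n\le x}\frac{\tau(n)r(n)}n\\
 &\ll\Bigl(L\sum_{n\le x}\frac{\tau(n)^2}n\Bigr)^{1/2}
     \Bigl(\sum_{H_0<n\le x}\frac{r(n)}n\Bigr)^{1/2}\ll_AL^{-A}.
\end{align*}
Together with Proposition~\ref{prop:long} for the shifts above $H_0$, this
gives $\sum_{h\le H}\tilde r(h)\ll_AHL^{-A}$ for every $H\ge1$. Markov's
inequality gives \eqref{eq:sparse}.
\end{proof}

\section{Consequences and limits of the argument}\label{sec:consequences}

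\begin{corollary}[Polylogarithmic shifts]
Fix $A>0$. If $x$ is large in terms of $A$, then
$C_h(x)\ll(\log x)^{1-1/2500}$ for every $1\le h\le(\log x)^A$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:sparse} with $H=L^A$ and exponent $A+1$. For large $x$ the
number of exceptions is less than one.
\end{proof}

This recovers the polylogarithmic theorem of \cite{Guo} and, at $h=1$,
Pilatte's theorem. We have not optimized the exponent. The argument bounds
the size of $\cE_x$ without describing its elements. It does not address
the other results of \cite{Guo}, namely the moment bounds, the arithmetic
description of the exceptions in subpower ranges, and the estimate under
GRH.

\appendix
\section{Parameter ledger}

The numerical exponents enter through the following comparisons.

\begin{center}\small
\begin{tabularx}{\textwidth}{@{}lX@{}}
\toprule
comparison & purpose\\
\midrule
$0.25<0.3$ and $0.99<1$ & truncating $a$ and $b$ in \eqref{eq:factor}\\
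$1-0.2<3(0.94)-2$ & the zeta sum bound outweighs $|\cT|$ in \eqref{eq:halasz}\\
$0.31<0.32$ & restricting $c(n)$ and $hm$ to $[1,X]$\\
$2(0.32)<0.65$ & the number of paths is at most $e^{D/2}$\\
$0.65+0.31<0.97$ & the periods in Lemma~\ref{lem:truncation} are small compared with $N$\\
$0.65<1-1/600$ & the bound $DJ^{-V/10}\ll e^{-V/6}$ behind \eqref{eq:removed}\\
\bottomrule
\end{tabularx}
\end{center}

\end{document}
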